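# A short proof of finite speed of propagation for rough convex Hamilton–Jacobi equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gassiat, Gess, Lions and Souganidis proved that, for $H$ convex and $L$-Lipschitz in the gradient, the range of dependence of $du=H(Du,x)\cdot d\xi$ is at most $L$ times the length of the skeleton of the continuous path $\xi$. We derive this theorem, including the construction of the solution, from one comparison inequality that only has to be checked on a single linear segment. Their controllability assumption is replaced by a weaker condition, satisfied by every $H$ that is bounded below. We also give a short proof of their theorem on the Brownian skeleton. A telescoping sum expresses the relevant length as twice the range minus another Brownian motion, which improves their almost Gaussian tail bound to a Gaussian one.

## 1. Setting and results

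### 1.1 The equation

Let $H(p,x)$ be convex and $L$-Lipschitz in $p\in\mathbb R^d$, and let $\xi:[0,T]\to\mathbb R$ be continuous with $\xi(0)=0$. We consider

$$du=H(Du,x)\cdot d\xi\quad\text{in }\mathbb R^d\times(0,T], \tag{1}$$

with initial data in $BUC(\mathbb R^d)$, the bounded uniformly continuous functions. The supremum norm is written $\|\cdot\|$. Define the Lagrangian and, for $a\ge0$, the minimal action by

$$\Lambda(v,x)=\sup_p\,\{p\cdot v-H(p,x)\},$$

$$A_a(x,y)=\inf\Big\{\int_0^a\Lambda(\dot\gamma,\gamma)\,ds:\ \gamma\text{ Lipschitz},\ \gamma(0)=x,\ \gamma(a)=y\Big\}.$$

We make the same standing assumption as [GGLS, Section 2], namely that the classical theory [L] applies to $u_t=\pm H(Du,x)$. Thus these two equations define strongly continuous semigroups $(S(a))_{a\ge0}$ and $(S(-a))_{a\ge0}$ on $BUC(\mathbb R^d)$, given by the control formulas

$$S(a)u(x)=\sup_y\,[u(y)-A_a(x,y)],\qquad S(-a)u(y)=\inf_x\,[u(x)+A_a(x,y)]. \tag{2}$$

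For a continuous piecewise linear path $\xi$ on any compact interval, with successive increments $a_1,\dots,a_k$, the solution operator is

$$S^\xi=S(a_k)\cdots S(a_1).$$

For a general continuous path, the solution of (1) at time $T$ is defined, as in [GGLS], by

$$S^\xi u=\lim_{n\to\infty}S^{\xi^n}u, \tag{3}$$

where the $\xi^n$ are piecewise linear, start at $0$, and converge uniformly to $\xi$. We call (1) *well posed* if this limit exists uniformly for every $u$, every $\xi$ and every such sequence. It is then independent of the sequence.

The *range of dependence* $\rho_H(\xi,T)$ is the supremum of the radii $r$ for which there are a point $x$ and data $u,v$ with $u=v$ on $B_r(x)$ and $S^\xi u(x)\ne S^\xi v(x)$.

### 1.2 The skeleton

Let $\tau_0$ be the last time at which $\xi$ attains its maximum or its minimum over $[0,T]$. Starting from $\tau_0$, alternate between maxima and minima in both directions:

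- For $i\ge0$, if $\tau_i$ was chosen as a maximum point, $\tau_{i+1}$ is the last minimum point of $\xi$ on $[\tau_i,T]$, and vice versa.
- For $i\le0$, if $\tau_i$ was chosen as a maximum point, $\tau_{i-1}$ is the first minimum point of $\xi$ on $[0,\tau_i]$, and vice versa.

These are the successive extrema of [GGLS]. There the alternation is written in terms of the sign of $\xi(\tau_i)$; we state it directly. Put

$$\ell_i=|\xi(\tau_i)-\xi(\tau_{i-1})|.$$

Call a path on an interval a *swing* if all its values lie between its two endpoint values. By construction, $\xi$ is a swing on each $[\tau_{i-1},\tau_i]$. Its oscillations on $[0,\tau_{-n}]$ and $[\tau_n,T]$ are $\ell_{-n}$ and $\ell_{n+1}$. Both tend to $0$, because $\tau_i-\tau_{i-1}\to0$ as $|i|\to\infty$. In particular, $\xi$ is constant before $\inf_i\tau_i$ and after $\sup_i\tau_i$.

The *skeleton* $R\xi=R_{0,T}(\xi)$ is the continuous path obtained by replacing $\xi$ with its chord on each $[\tau_{i-1},\tau_i]$. Its length is $\|R\xi\|_{TV}=\sum_{i\in\mathbb Z}\ell_i$.

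### 1.3 Results

**Theorem 1.**

**(a)** *Equation (1) is well posed if $H$ is independent of $x$, or if*

$$\limsup_{a\downarrow0}\ \sup_x A_a(x,x)\le0. \tag{4}$$

**(b)** *Whenever (1) is well posed, every continuous $\xi$ with $\xi(0)=0$ satisfies*

$$S^\xi=S^{R\xi}\qquad\text{and}\qquad \rho_H(\xi,T)\le L\,\|R\xi\|_{TV}.$$

This contains the main theorem of [GGLS] (Theorem 1.2), together with the extension and reduction results on which it rests (Corollary 2.7 and Theorem 2.9). For $x$-dependent $H$, these are proved there under hypotheses that include the controllability condition

$$\lim_{a\downarrow0}\ \lim_{r\downarrow0}\ \sup_{|x-y|\le r}A_a(x,y)=0. \tag{5}$$

Taking $y=x$ shows that (5) implies (4). Condition (4) also holds whenever $H\ge-C$, since the constant curve gives $A_a(x,x)\le Ca$.

Condition (4) is strictly weaker than (5). Take $H=c(x)|p|$, with $c\ge0$ bounded, Lipschitz, nonconstant and vanishing at $x_0$. Then (4) holds. A curve of finite action satisfies $|\dot\gamma|\le c(\gamma)$ and cannot leave $x_0$, so (5) fails.

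Now let $B$ be a standard Brownian motion, with running maximum $M_t$, running minimum $m_t$ and range $r_t=M_t-m_t$. Let $\theta(\alpha)=\inf\{t:r_t=\alpha\}$. For the path $B|_{[0,T]}$, put

$$V_T=\sum_{i\in\mathbb Z}\ell_i,\qquad F_T=\sum_{i\le0}\ell_i+|B_T-B_{\tau_0}|.$$

Thus $V_T$ is the length of the skeleton, and $F_T$ is the length of the "fully reduced path" of [GGLS].

**Theorem 2.**

**(a)** *There is a standard Brownian motion $W$ such that, almost surely, $F_T=2r_T-W_T$ for all $T>0$.*

**(b)** *For all $T,x>0$,*
$$\mathbb P(V_T\ge x)\le6\,e^{-x^2/(200T)}.$$

**(c)** *As $x\to\infty$,*
$$\frac{\ln\mathbb P(V_{\theta(1)}\ge x)}{x\ln x}\to-1.$$

The second main theorem of [GGLS] (Theorem 1.3) consists of (c) and a bound $\mathbb P(V_T\ge x)\le Ce^{-cx^\gamma}$ for each $\gamma<2$. Part (b) reaches $\gamma=2$, which is optimal because $V_T\ge|B_T|$.

### 1.4 Earlier work and what is new

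Pathwise solutions were introduced by Lions and Souganidis; see the survey [So]. Gassiat [G] showed that the speed of propagation can be infinite without convexity. Hoel, Karlsen, Risebro and Storrøsten obtained a related path reduction for one-dimensional convex conservation laws [HKRS1], and a finite expectation for a related Brownian length [HKRS2].

The only proof I know of the skeleton bound in the present generality is that of [GGLS]. It starts from the forward–backward inequalities (6) and (7) below, which are their Lemmas 2.1 and 2.2; see also [BCJS]. It then uses four separate arguments:

1. an iterative deletion of the corners of a path (Lemma 2.3);
2. monotonicity in the path with fixed endpoints, by cases and induction (Corollary 2.4);
3. a spatial modulus of continuity, uniform in the path, obtained by cutting minimizing curves and using (5) (Propositions 2.5 and 2.6);
4. continuity in the path, using auxiliary paths on a larger time interval (Corollary 2.7).

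The later account [GGLS2, Section 3] follows the same route and takes the equicontinuity in item 3 as a hypothesis.

We keep (6) and (7), and prove them again. The simplification is to compare two ordered paths **without requiring their endpoints to agree** (Lemma 3). A related inequality occurs inside item 4, where it is deduced from item 2. In the form used here it is preserved by concatenation, so it needs checking only on one segment. Comparison with a constant path then gives the cancellation of swings, and comparison with a shifted path gives continuity. The inequality places a *forward* operator on the smaller side, so the elementary bound (4) replaces item 3.

For the Brownian skeleton, [GGLS] use the decomposition of Brownian motion into Bessel pieces due to Imhof [I] and Vallois [V], a conditional Chernoff estimate, a discretization of the range, and a theorem on perpetuities [GG]. We use none of these. I have not found identity 2(a) in the literature. The Poisson process in the proof of 2(c) is due to [I, V]; we rederive it from the gambler's ruin formula.

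No result of [GGLS] is used below. We do not revisit their sharpness results for $H(p)=|p|$.

## 2. Proof of Theorem 1

By (2), each $S(a)$ preserves order and commutes with adding constants. The same holds for compositions, which are therefore contractions for $\|\cdot\|$. Write $P\le Q$ if $Pu\le Qu$ for all $u$. Such an inequality may be composed on either side with any $S(a)$.

For $c\ge0$, the statements $S(c)u\le v$ and $u\le S(-c)v$ are equivalent: both say that $u(y)-v(x)\le A_c(x,y)$ for all $x,y$. Taking $u=S(-c)v$, and then $v=S(c)u$, gives

$$S(c)S(-c)\le I\le S(-c)S(c). \tag{6}$$

Consequently,

$$S(a)S(b)\le S(a+b)\le S(b)S(a)\qquad(a\ge0,\ b\in\mathbb R). \tag{7}$$

For $b\ge0$ this is the semigroup law. For $b<0$, put $c=\min(a,-b)$ and apply (6) to the brackets in

$$S(a)S(b)=S(a-c)\,[S(c)S(-c)]\,S(b+c),$$
$$S(b)S(a)=S(b+c)\,[S(-c)S(c)]\,S(a-c).$$

In both lines, deleting the bracket leaves $S(a+b)$, since one of $a-c$ and $b+c$ is zero.

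**Lemma 3 (comparison).** *Let $\xi\le\zeta$ be piecewise linear paths on $[s,t]$, with arbitrary endpoint values, and let $g=\zeta-\xi$. Then*

$$S(g_t)\,S^\xi\le S^\zeta\,S(g_s). \tag{8}$$

*Proof.* If both paths are linear, two applications of (7) give

$$S(g_t)\,S(\xi_t-\xi_s)\le S(\zeta_t-\xi_s)\le S(\zeta_t-\zeta_s)\,S(g_s).$$

In general, take a common subdivision and use this inequality to move the factor $S(g)$ from left to right, one segment at a time. ∎

### Step 1. Comparison with a constant: a swing acts like its chord

Let $\xi$ be a piecewise linear swing on $[s,t]$, with minimum $m$ and maximum $M$, and let $h=M-m$. Apply (8) to the pairs $m\le\xi$ and $\xi\le M$.

If $\xi$ goes from $m$ to $M$, we obtain $S(h)\le S^\xi\le S(h)$.

If $\xi$ goes from $M$ to $m$, we obtain $I\le S^\xi S(h)$ and $S(h)S^\xi\le I$. Together with (6), these give

$$S^\xi\le S(-h)S(h)S^\xi\le S(-h)\le S^\xi S(h)S(-h)\le S^\xi.$$

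In both cases,

$$S^\xi=S(\xi_t-\xi_s). \tag{9}$$

### Step 2. Comparison with a shift: proof of (a)

Fix $u\in BUC(\mathbb R^d)$. Let $\xi,\zeta$ be piecewise linear on $[0,T]$, start at $0$, and satisfy $\|\xi-\zeta\|\le\delta$. Put

$$w=S^\xi u,\qquad a=\zeta_T+\delta-\xi_T\in[0,2\delta].$$

Since $\xi\le\zeta+\delta$ and $S^{\zeta+\delta}=S^\zeta$, Lemma 3 gives

$$S(a)w\le S^\zeta S(\delta)u\le S^\zeta u+\|S(\delta)u-u\|. \tag{10}$$

Moreover, $S(a)w\ge w-\kappa(\delta)$, where $\kappa(\delta)\to0$ as $\delta\to0$ and $\kappa$ does not depend on the paths:

- Under (4), take $y=x$ in (2) to get $S(a)w(x)\ge w(x)-A_a(x,x)$.
- If $H$ is independent of $x$, let $q$ be a subgradient of $H$ at $0$, so that $\Lambda(q)=-H(0)$. The straight curve with velocity $q$ gives $S(a)w(x)\ge w(x+aq)+aH(0)$. Here $w$ inherits the modulus of continuity of $u$, because $S^\xi$ is a contraction commuting with translations.

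Insert this bound in (10) and exchange the roles of $\xi$ and $\zeta$. We obtain

$$\|S^\xi u-S^\zeta u\|\le\kappa(\delta)+\|S(\delta)u-u\|.$$

The right side tends to $0$ with $\delta$. Every sequence in (3) is therefore uniformly Cauchy, which proves (a).

### Step 3. Passage to the limit: proof of (b)

Let $\zeta^n$ be the piecewise linear interpolation of $\xi$ at the times $0,\tau_{-n},\dots,\tau_n,T$. Let $\xi^n$ be its interpolation at these times together with $\frac1n\mathbb Z\cap[\tau_{-n},\tau_n]$.

The two paths agree outside $[\tau_{-n},\tau_n]$. On each $[\tau_{i-1},\tau_i]$ with $-n<i\le n$, the path $\xi^n$ is a swing and $\zeta^n$ is its chord. By (9),

$$S^{\xi^n}=S^{\zeta^n}.$$

The path $\xi$ is uniformly continuous, and its oscillations on $[0,\tau_{-n}]$ and $[\tau_n,T]$ tend to $0$. Hence $\xi^n\to\xi$ and $\zeta^n\to R\xi$ uniformly, and (3) gives $S^\xi=S^{R\xi}$.

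Finally, $\Lambda(v,x)=+\infty$ for $|v|>L$. By (2), $S(a)u(x)$ therefore depends only on the values of $u$ within distance $L|a|$ of $x$. Since $\zeta^n$ also interpolates $R\xi$, we have $\|\zeta^n\|_{TV}\le\|R\xi\|_{TV}$. So if $u=v$ on the closed ball of radius $L\|R\xi\|_{TV}$ about $x$, then $S^{\zeta^n}u(x)=S^{\zeta^n}v(x)$ for every $n$. Letting $n\to\infty$ gives $S^\xi u(x)=S^\xi v(x)$. ∎

## 3. Proof of Theorem 2

We use two standard almost sure properties of $B$. First, $m_t<0<M_t$ for all $t>0$. Second, for every $t$, neither $M_t$ nor $m_t$ is attained twice in $[0,t)$. The second follows from the uniqueness of the extremum points on each interval $[0,q]$ with $q$ rational.

For $t>0$, let $\sigma_t=+1$ if, during $[0,t]$, $B$ has touched its running maximum more recently than its running minimum. Otherwise let $\sigma_t=-1$. This process is adapted and right-continuous on $(0,\infty)$. By Lévy's characterization,

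$$W_t=\int_0^t\sigma_s\,dB_s$$

is a standard Brownian motion.

Between two sign changes of $\sigma$, the path $B$ crosses its whole range. Thus $\sigma$ changes sign finitely often on each compact subinterval of $(0,\infty)$, and the integral there is a finite sum. In particular, almost surely, $W_t-W_s=\sigma_s(B_t-B_s)$ whenever $0<s<t$ and $\sigma$ is constant on $[s,t)$.

### Proof of (a)

Let $T>0$. For $i\le0$, the values $B_{\tau_{i-1}}$ and $B_{\tau_i}$ are the two extreme values of $B$ on $[0,\tau_i]$. By the first property above and induction, all $\tau_i$ are positive. Also $\ell_i=r_{\tau_i}$ for $i\le0$, and $\ell_0=r_T$. Since $\ell_i\to0$, it follows that $\tau_i\to0$ as $i\to-\infty$.

Consider a swing $[\tau_{i-1},\tau_i]$ with $i\le0$. By symmetry, suppose it goes upward. It starts at the running minimum, at distance $\ell_{i-1}$ below the running maximum. So $\sigma=-1$ until the first time $s_i\in(\tau_{i-1},\tau_i]$ at which $B$ has risen by $\ell_{i-1}$. From $s_i$ to $\tau_i$, the path rises by a further $\ell_i-\ell_{i-1}$. During this time $\sigma=+1$, because the minimum is not attained again. Therefore

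$$W_{\tau_i}-W_{\tau_{i-1}}=-\ell_{i-1}+(\ell_i-\ell_{i-1}),$$

or equivalently,

$$\ell_i=2(\ell_i-\ell_{i-1})-(W_{\tau_i}-W_{\tau_{i-1}}).$$

Summing over $i\le0$ gives

$$\sum_{i\le0}\ell_i=2r_T-W_{\tau_0}.$$

On $(\tau_0,T]$ the path touches neither running extremum. So $\sigma$ is constant on $[\tau_0,T]$, and $|B_T-B_{\tau_0}|=-(W_T-W_{\tau_0})$. Adding the last two identities gives $F_T=2r_T-W_T$. ∎

### Proof of (b)

By (a), $F_T=2M_T+2(-m_T)+(-W_T)$. By the reflection principle and the Gaussian tail bound, each of $M_T$, $-m_T$ and $-W_T$ is at least $z>0$ with probability at most $e^{-z^2/(2T)}$. Taking $z=y/5$ gives

$$\mathbb P(F_T\ge y)\le3e^{-y^2/(50T)}.$$

Use hats for the quantities associated with the Brownian motion $\hat B_t=B_{T-t}-B_T$, $0\le t\le T$. Almost surely, $B$ attains its maximum and its minimum on $[0,T]$ exactly once each, at the two times $\tau_{-1},\tau_0$. The definitions then give $\hat\tau_i=T-\tau_{-1-i}$ and $\hat\ell_i=\ell_{-i}$. Hence $V_T\le F_T+\hat F_T$, and

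$$\mathbb P(V_T\ge x)\le2\,\mathbb P(F_T\ge x/2)\le6e^{-x^2/(200T)}.\qquad∎$$

### Proof of (c)

We use Rényi's theorem [K, Section 3.4]. Let $\mu$ be an atomless, locally finite measure on an interval. If a locally finite random set avoids each finite union $U$ of half-open subintervals with probability $e^{-\mu(U)}$, then it is a Poisson process with intensity $\mu$.

Take $T=\theta(1)$. Then $\tau_0=T$ and $\ell_0=1$. Each $\tau_i$ with $i\le0$ is the first visit to its level, so $\tau_i=\theta(\ell_i)$ and these $\ell_i$ are distinct. Thus

$$V_{\theta(1)}=1+D,$$

where $D$ is the sum of the points of the locally finite set $\Pi=\{\ell_i:i\le-1\}\subset(0,1)$.

The proof of (a) shows that $\sigma$ changes sign in $(0,T]$ exactly at the times $s_i$, $i\le0$. These satisfy $r_{s_i}=\ell_{i-1}$ and $s_i>\theta(\ell_{i-1})$. So for $0<\alpha<\beta\le1$, the set $\Pi$ avoids $[\alpha,\beta)$ exactly when $\sigma$ does not change sign in $(\theta(\alpha),\theta(\beta)]$.

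At time $\theta(\alpha)$, the path is at one end of its range. The event just described says that it then moves outward by $\beta-\alpha$ before moving inward by $\alpha$. This event is determined by time $\theta(\beta)$. By the strong Markov property and gambler's ruin, its conditional probability given the past at $\theta(\alpha)$ is

$$\frac\alpha\beta=\exp\Big(-\int_\alpha^\beta\frac{dz}z\Big).$$

By successive conditioning, these probabilities multiply over disjoint intervals. Rényi's theorem shows that $\Pi$ is Poisson with intensity $dz/z$ on $(0,1)$.

For the upper bound, let $\lambda>0$. The exponential formula for Poisson processes and convexity give

$$\mathbb E\,e^{\lambda D}=\exp\int_0^1\frac{e^{\lambda z}-1}{z}\,dz\le\exp(e^\lambda-1).$$

For $x>1$, Markov's inequality with $\lambda=\ln x$ yields $\mathbb P(D\ge x)\le e^{x-x\ln x}$.

For the lower bound, fix $\alpha\in(0,1)$ and let $n=\lceil x/\alpha\rceil$. If $\Pi$ has $n$ points in $[\alpha,1)$, then $D\ge x$. By Stirling's formula,

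$$\mathbb P(D\ge x)\ge\alpha\,\frac{(\ln(1/\alpha))^n}{n!}=\exp\Big(-(1+o(1))\frac{x\ln x}{\alpha}\Big).$$

Letting $x\to\infty$ and then $\alpha\uparrow1$, we obtain $\ln\mathbb P(D\ge x)\sim-x\ln x$. The same therefore holds for $V_{\theta(1)}=1+D$. ∎
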